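\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\BK}{\text{Berge-}K}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}

\title{Periodicity and the Constant Term of\\ Saturation Numbers for Berge Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sat_k(n,\BK_\ell)$ be the smallest size of a maximal Berge-$K_\ell$-free $k$-uniform hypergraph on $n$ vertices. English, Kritschgau, Nahvi and Sprangel determined this number asymptotically in $n$. We prove that for all $k\geq3$, $\ell\geq4$ and large $n$,
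\[
\sat_k(n,\BK_\ell)=\frac{\ell-2}{k-1}n-\rho_{k,\ell}(n),
\]
where $\rho_{k,\ell}$ has period $k-1$, and that $\rho_{k,\ell}(n)\sim\frac{\ell^2}{2(k+1)}$ when $k$ is fixed and $\ell\to\infty$. For large $n$ we also find the exact saturation number of Berge-$K_4$ in every uniformity and, when $k$ is large, that of Berge-$K_\ell$ for all but $O(\ell^2)$ residue classes of $n$ modulo $k-1$.
\end{abstract}

\section{Introduction}

A basic task in extremal combinatorics is to decide how dense or how sparse a structure can be once a configuration has been forbidden. Given a family $\mF$ of $k$-uniform hypergraphs, a $k$-uniform hypergraph is \textbf{$\mF$-saturated} if it contains no member of $\mF$ and is maximal with this property on its vertex set. The largest size of such a hypergraph on $n$ vertices is the Tur\'an number of $\mF$, and the smallest is the \textbf{saturation number} $\sat_k(n,\mF)$. Erd\H{o}s, Hajnal and Moon~\cite{EHM} proved that
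\[
\sat_2(n,K_\ell)=(\ell-2)n-\binom{\ell-1}{2},
\]
and Bollob\'as~\cite{B} solved the corresponding problem for complete hypergraphs. The survey~\cite{CFFS} describes many later developments.

This paper concerns a different extension of cliques to hypergraphs. Following Gerbner and Palmer~\cite{GP}, a \textbf{Berge-$F$} is a hypergraph obtained from a graph $F$ by enlarging its edges to distinct hyperedges. Saturation for these families was introduced by English, Gordon, Graber, Methuku and Sullivan~\cite{EGGMS}, who showed among other things that $\sat_k(n,\BK_3)=\lceil (n-1)/(k-1)\rceil$. The bound $\sat_k(n,\text{Berge-}F)=O(n)$ was proved for $k\leq5$ in~\cite{EGMT}, and recently for all $k$ by Xie~\cite{X}. For larger cliques, English, Kritschgau, Nahvi and Sprangel found the leading term.

\begin{theorem}[\cite{EKNS}]\label{thm EKNS}
For $k\geq3$, $\ell\geq4$ and $n\geq10k^2\ell$,
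\[
\frac{\ell-2}{k-1}n-o(n)\leq\sat_k(n,\BK_\ell)\leq\frac{\ell-2}{k-1}n+\binom\ell2-1.
\]
\end{theorem}

They asked for exact values, beginning with $k=3$ and $\ell=4$. Chen, He and Xie settled that case for $n\geq96$, and Cao, Lai and Wang completed it for small $n$.

\begin{theorem}[\cite{CHX,CLW}]\label{thm CHX}
For all $n\geq7$, $\sat_3(n,\BK_4)=n$.
\end{theorem}

To our knowledge, Theorem~\ref{thm EKNS} is the best previous result for every other pair $(k,\ell)$ with $k\geq3$ and $\ell\geq4$. Our main theorem shows that the error term is always eventually periodic, and determines its size asymptotically in $\ell$.

\begin{theorem}\label{thm main}
For all $k\geq3$ and $\ell\geq4$ there is a function $\rho_{k,\ell}(n)$, depending only on $n$ modulo $k-1$, such that for all $n\geq(k\ell)^{13}$,
\[
\sat_k(n,\BK_\ell)=\frac{\ell-2}{k-1}n-\rho_{k,\ell}(n).
\]
It satisfies
\begin{equation}\label{eq rho}
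\rho_{k,\ell}(n)\leq\frac{(\ell-2)^2}{2(k+1)}+\frac{(k+3)(\ell-2)}{2(k^2-1)},
\end{equation}
and for each fixed $k\geq3$ we have $\rho_{k,\ell}(n)=(1+o(1))\frac{\ell^2}{2(k+1)}$ as $\ell\to\infty$, uniformly in $n$.
\end{theorem}

Periodicity is proved in Lemma~\ref{lem periodic}. Inequality~\eqref{eq rho} comes from Theorem~\ref{thm lower}, and the matching construction is in Section~\ref{sub large l}.

We also obtain exact values in two ranges. The first extends Theorem~\ref{thm CHX}, for large $n$, to all uniformities.

\begin{theorem}\label{thm K4}
For $k\geq3$ and $n\geq(4k)^{13}$,
\[
\sat_k(n,\BK_4)=\begin{cases}
\left\lceil\frac{2n}{k-1}\right\rceil&\text{if }k\neq4,\\[4pt]
\left\lceil\frac{2n-1}{3}\right\rceil&\text{if }k=4.
\end{cases}
\]
\end{theorem}

The second applies to every larger clique when the uniformity is large.

\begin{theorem}\label{thm large k}
Let $\ell\geq5$, $k\geq14\ell$ and $n\geq(k\ell)^{13}$. Then
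\[
\left\lceil\frac{(\ell-2)n-(\ell-2)^2}{k-1}\right\rceil\leq\sat_k(n,\BK_\ell)\leq\left\lceil\frac{(\ell-2)n+13(\ell-2)^2}{k-1}\right\rceil.
\]
In particular, $\sat_k(n,\BK_\ell)=\lceil(\ell-2)n/(k-1)\rceil$ unless $n$ lies in one of at most $14(\ell-2)^2$ residue classes modulo $k-1$. If $k>14(\ell-2)^2$, the two bounds always differ by at most one.
\end{theorem}

\subsection{Definitions and organization}

Throughout, $k\geq3$ and $\ell\geq4$, and we put
\[
p=\ell-2,\qquad N=(k\ell)^{13},\qquad \sat(n)=\sat_k(n,\BK_\ell).
\]
Hypergraphs are simple and $k$-uniform, and ``saturated'' means Berge-$K_\ell$-saturated. We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$. The degree of $y$ is $d(y)$, and two vertices are adjacent if they share an edge.

A set of edges \textbf{represents} a set of pairs if the pairs can be assigned distinct edges containing them. A vertex set is a \textbf{Berge clique} if its pairs are represented, and its elements are then called \textbf{core vertices}. As in~\cite{EKNS}, a pair $xy$ is \textbf{good} if it lies in an $\ell$-set all of whose other pairs are represented. We call this $\ell$-set a \textbf{core for} $xy$. A Berge-$K_\ell$-free hypergraph is saturated exactly when every $k$-set that is not an edge contains a good pair. The following facts are immediate and will be used without further mention.

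\begin{observation}
\begin{enumerate}
\item A core vertex of a Berge-$K_\ell$ has degree at least $p+1$. If its degree is $p+1$, then all its edges are used for pairs containing it. Hence two vertices of degree $p+1$ that share two edges cannot be core vertices of the same Berge-$K_\ell$.
\item In a core for $xy$, the other $p$ vertices have degree at least $p+1$ and are joined to $x$ and $y$ by $2p$ distinct edges. Hence two adjacent vertices of degree $p$ do not form a good pair.
\end{enumerate}
\end{observation}

Let $X$ be a set of $p$ vertices. A \textbf{block on $X$} is a $(k-1)$-set $A$, disjoint from $X$, such that the edges meeting $A$ are exactly the sets $A+c$ with $c\in X$. A saturated hypergraph $\mH$ is \textbf{rooted at $X$} if
\begin{enumerate}
\item[(R1)] $X+y$ is a Berge clique for every $y\notin X$, and
\item[(R2)] every pair in $X$ is good.
\end{enumerate}
If such an $\mH$ has $n$ vertices and $m$ edges, its \textbf{cost} is
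\begin{equation}\label{eq cost}
\gamma(\mH)=(k-1)m-p(n-p)=\sum_{y\notin X}(d(y)-p)+\sum_{e\in E(\mH)}(|e\cap X|-1).
\end{equation}

In Section~\ref{sec lower} we show that large minimum saturated hypergraphs are rooted, and we bound their cost from below. In Section~\ref{sec upper} we construct rooted hypergraphs of small cost and complete the proofs of the three theorems. Section~\ref{sec conclusion} describes what remains open.

\section{Lower bound for Berge-\texorpdfstring{$K_\ell$}{Kl} saturation}\label{sec lower}

The goal of this section is the following theorem.

\begin{theorem}\label{thm lower}
Let $n\geq N$. Every saturated hypergraph with $n$ vertices and $\sat(n)$ edges has a block on some set $X$ and is rooted at $X$. Moreover, $\sat(n)\geq\sat(n-k+1)+p$ and
\begin{equation}\label{eq lower}
\sat(n)\geq\frac{p(n-p)}{k-1}+\frac{k+3}{k^2-1}\binom p2.
\end{equation}
If $\ell=4$, then $(k-1)\sat(n)\geq2n$ for $k\neq4$, and $3\,\sat(n)\geq2n-1$ for $k=4$.
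\end{theorem}

The main step is to find a single block. We begin, as in~\cite{EKNS}, by separating the vertices of large degree.

\begin{lemma}\label{lem block}
If $\mH$ is saturated with $n\geq N$ vertices and $m\leq\frac{p}{k-1}n+\binom\ell2$ edges, then $\mH$ has a block.
\end{lemma}

\begin{proof}
Put $L=12k^2\ell^4$. Call a vertex \emph{big} if its degree exceeds $L$, and \emph{small} otherwise. There are at most $km/L\leq2\ell n/L$ big vertices. Let $d^*(y)$ be the number of edges containing $y$ and a big vertex, and let $W$ be the set of small vertices with $d^*(y)\geq p$.

Fewer than $k^3L^2$ small vertices lie outside $W$. Otherwise we could greedily choose $k$ of them so that no two are adjacent or have a common small neighbor, since each choice rules out at most $k^2L^2$ vertices. These $k$ vertices form a non-edge, so they include a good pair $xy$. The other $p$ vertices in a core for $xy$ are common neighbors of $x$ and $y$, and hence big. This gives $d^*(x)\geq p$, a contradiction.

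Put $\sigma=2\ell^2n/L+\ell k^3L^2$, so that $n-|W|\leq\sigma$. If $\nu$ edges contain no big vertex, then
\[
\sigma\geq(k-1)m-p|W|=\sum_{y\in W}(d^*(y)-p)+\sum_{e}(k-1-|e\cap W|)+(k-1)\nu,
\]
where the second sum is over the edges containing a big vertex. All terms on the right are nonnegative. Therefore all but at most $\sigma$ edges consist of a big vertex and $k-1$ vertices of $W$, and $\sum_{y\in W}(d(y)-p)\leq2\sigma$.

Let $W_0$ be the set of vertices in $W$ of degree $p$. For $i=0,1$, call an edge \emph{$i$-regular} if it consists of a big vertex and $k-1$ vertices of $W_i$, and let $W_{i+1}$ be the set of vertices in $W_0$ all of whose edges are $i$-regular. Note that $W_2\subseteq W_1\subseteq W_0$. The set $W\setminus W_0$ has at most $2\sigma$ vertices and meets at most $2(p+1)\sigma$ edges. So at most $2\ell\sigma$ edges are not $0$-regular, and consequently at most $2\ell\sigma(1+kp)\leq2k\ell^2\sigma$ edges are not $1$-regular. It follows that
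\[
n-|W_2|\leq3\sigma+2k^2\ell^2\sigma\leq3k^2\ell^2\sigma=\frac n2+432k^9\ell^{11}\leq\frac{5n}6.
\]
In particular, $W_2$ contains two nonadjacent vertices $y_0$ and $y_1$.

For $y\in W_1$, let $X_y$ be the set of big neighbors of $y$. Then $|X_y|\leq p$, and all other neighbors of $y$ have degree $p$. Hence
\begin{equation}\label{eq Xy}
\text{if $yz$ is good, then $|X_y|=p$, $z\notin X_y$, and every core for $yz$ equals $X_y+y+z$.}
\end{equation}
Let $T+c$ be a $1$-regular edge with $c$ big, and let $w\in W_1\setminus T$. The set $T+w$ has no big vertex, so it is not an edge and contains a good pair. No pair in $T$ is good, so $yw$ is good for some $y\in T$. By~\eqref{eq Xy}, $X_w=X_y$. Thus $|X_w|=p$ and $c\in X_w$. The last conclusion holds trivially for $w\in T$ as well.

Applying this with $w=y_0$ and an edge containing $y_1$, we see that $X:=X_{y_0}$ has $p$ elements. Applying it to each edge containing $y_0$, we get $X\subseteq X_w$, and hence $X_w=X$, for every $w\in W_1$. Finally, let $A+c$ be an edge containing $y_0$, with $c$ big. For each $c'\in X$, the set $A+c'$ contains no good pair by~\eqref{eq Xy}, so it is an edge. The vertices of $A$ have degree $p$, so $A$ is a block on $X$.
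\end{proof}

One block controls the entire hypergraph. For $k=3$ and $\ell=4$, this idea appears in the lower bound of Chen, He and Xie~\cite{CHX}.

\begin{lemma}\label{lem rooted}
Let $\mH$ be saturated with at least $k+\ell$ vertices, and let $A$ be a block on $X$. Then $\mH$ is rooted at $X$, and deleting $A$ and its $p$ edges leaves a saturated hypergraph.
\end{lemma}

\begin{proof}
Let $x\in A$. The only neighbors of $x$ with degree greater than $p$ lie in $X$. So if $xy$ is good, then $y\notin A\cup X$ and the core for $xy$ is $X+x+y$.

For $y\notin A\cup X$, the non-edge $A+y$ contains a good pair, so $X+y$ is a Berge clique. In particular $X$ is a Berge clique, which gives (R1) for the vertices of $A$ too. For distinct $c,c'\in X$, the non-edge $(A-x)+c+c'$ contains a good pair, and this pair can only be $cc'$. This gives (R2).

A core for a pair outside $A$ avoids $A$, so its pairs are represented by edges that miss $A$. Such a pair therefore remains good when $A$ is deleted.
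\end{proof}

\begin{lemma}\label{lem cost}
If $\mH$ is rooted at $X$, then $\gamma(\mH)\geq\frac{k+3}{k+1}\binom p2$. If $\ell=4$, then $\gamma(\mH)\geq4$ for $k\neq4$, and $\gamma(\mH)\geq3$ for $k=4$.
\end{lemma}

\begin{proof}
Let $d_X(y)$ be the number of edges that contain $y$ and meet $X$, and let $\nu$ be the number of edges missing $X$. Then
\begin{equation}\label{eq cost2}
\gamma(\mH)=\sum_{e\cap X\neq\emptyset}(|e\cap X|-1)+\sum_{y\notin X}(d_X(y)-p)+(k-1)\nu,
\end{equation}
and every term is nonnegative by (R1). Form the bipartite containment graph between the pairs in $X$ and the edges having at least two vertices in $X$. Consider a component with $a$ pairs and $b$ edges. Since $X$ is a Berge clique, $b\geq a$.

Suppose that $b>a$, and write $j_e=|e\cap X|\leq k$. Summing over the edges of the component and using its connectedness,
\[
a-1\leq\sum_e\left(\binom{j_e}2-1\right)=\sum_e\frac{(j_e+1)(j_e-2)}2\leq\frac{k+1}2\sum_e(j_e-2).
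\]
These edges therefore contribute at least $b+\frac{2(a-1)}{k+1}\geq\frac{k+3}{k+1}a$ to the first sum in~\eqref{eq cost2}.

Now consider the components with $b=a$. Every representation of the pairs in $X$ uses all their edges. By (R1), a vertex $y\notin X$ lying in $j$ of these edges has $d_X(y)\geq p+j$. Each such edge $e$ thus contributes $(|e\cap X|-1)+|e\setminus X|=k-1\geq\frac{k+3}{k+1}$ to the first two sums. Adding over all components proves the first assertion.

Let $\ell=4$, and let $\mu\geq1$ be the number of edges containing $X$. This is the first sum in~\eqref{eq cost2}. By (R2), the pair $X$ has a core $X+u+v$. If the edge representing $uv$ meets $X$, then $d_X(u),d_X(v)\geq3$. Otherwise $\nu\geq1$. In both cases $\gamma(\mH)\geq\mu+2$. If $\mu=1$, the previous paragraph also gives $\gamma(\mH)\geq k-1$. So $\gamma(\mH)\geq3$, with equality possible only for $k\leq4$. For $k=3$ the cost is even by~\eqref{eq cost}.
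\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm lower}]
By Theorem~\ref{thm EKNS}, a minimum saturated hypergraph satisfies the hypothesis of Lemma~\ref{lem block}. The assertions now follow from Lemmas~\ref{lem rooted} and~\ref{lem cost} and from~\eqref{eq cost}.
\end{proof}

\section{Upper bound}\label{sec upper}

Section~\ref{sub tools} reduces upper bounds to the construction of finitely many rooted hypergraphs, and proves periodicity. Sections~\ref{sub K4}, \ref{sub large k} and~\ref{sub large l} supply these hypergraphs for $\ell=4$, for large $k$, and for large $\ell$, respectively.

\subsection{Upper bound tools}\label{sub tools}

Fix a $p$-set $X$. A \textbf{star} at $y\notin X$ is a set of $p$ edges representing the pairs $yc$ with $c\in X$. If $y$ and $y'$ have disjoint stars and the remaining edges represent the pairs in $X$, then $yy'$ is good. To check saturation we use the following criterion.

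\begin{observation}\label{obs criterion}
A Berge-$K_\ell$-free hypergraph is saturated and rooted at $X$ if it satisfies \textup{(R1)}, \textup{(R2)} and the following condition.
\begin{enumerate}
\item[\textup{(R3)}] If $T$ is disjoint from $X$, contains no good pair and has at least $k-1$ vertices, then $|T|=k-1$, and for each $c\in X$ the set $T+c$ is an edge or contains a good pair.
\end{enumerate}
\end{observation}

\begin{proof}
A $k$-set with at least two vertices in $X$ contains a good pair by (R2). Any other $k$-set is an edge or contains a good pair by (R3).
\end{proof}

The next lemma uses the extension from the upper bound in~\cite{EKNS}, with an arbitrary rooted hypergraph as the starting point.

\begin{lemma}\label{lem extend}
Suppose that a rooted hypergraph has $n_0$ vertices and $m_0$ edges. Then $\sat(n_0+j(k-1)-b)\leq m_0+jp$ whenever $0\leq b<j$. In particular,
\[
\sat(n)\leq m_0+p\left\lceil\frac{n-n_0}{k-1}\right\rceil\qquad\text{for all }n\geq n_0+k^2.
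\]
\end{lemma}

\begin{proof}
Add $j-b-1$ new blocks on the root $X$. Also add a vertex $v$, disjoint new $(k-2)$-sets $B_0,\dots,B_b$, and the edges $B_i+v+c$ for all $i$ and all $c\in X$. The new vertices other than $v$ have degree $p$, and $v$ has at most $p$ neighbors of degree greater than $p$. So no new vertex is a core vertex of a Berge-$K_\ell$. Each new edge has just one old vertex, so the result is Berge-$K_\ell$-free.

By (R1), a new vertex forms a good pair with every old vertex outside $X$. Two new vertices form a good pair unless they lie in the same block or in the same set $B_i+v$. By (R2), a $k$-set that has a new vertex and no good pair therefore consists of one vertex of $X$ together with a block or a set $B_i+v$, and is an edge. Hence the result is saturated.

For the last assertion take $j=\lceil(n-n_0)/(k-1)\rceil$, so that $b\leq k-2<j$.
\end{proof}

\begin{lemma}\label{lem periodic}
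For all $n\geq N$, $\sat(n+k-1)=\sat(n)+p$.
\end{lemma}

\begin{proof}
A minimum saturated hypergraph on $n$ vertices is rooted by Theorem~\ref{thm lower}. Lemma~\ref{lem extend} with $j=1$ and $b=0$ gives one inequality, and Theorem~\ref{thm lower} gives the other.
\end{proof}

\begin{remark}
In a minimum saturated hypergraph on $n\geq N$ vertices, all but fewer than $N$ vertices lie in blocks on a single set $X$. Indeed, by Lemmas~\ref{lem rooted} and~\ref{lem periodic} we may delete blocks one at a time until fewer than $N$ vertices remain. By \textup{(R1)}, every vertex of the first root $X$ stays adjacent to all other remaining vertices, so each of these blocks is a block on $X$.
\end{remark}

\begin{lemma}\label{lem seeds}
Let $\gamma$ be an integer. Suppose that for every residue $i$ modulo $p$ there is a rooted hypergraph with at most $k\ell^2$ vertices, with cost less than $\gamma+p$, and whose number of edges is congruent to $i$. Then
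\[
\sat(n)\leq\left\lceil\frac{p(n-p)+\gamma}{k-1}\right\rceil\qquad\text{for all }n\geq N.
\]
\end{lemma}

\begin{proof}
Let $m$ be the claimed bound. Choose one of the given hypergraphs $\mH$, with $n_0$ vertices and $m_0$ edges, such that $m=m_0+jp$ for an integer $j$. By~\eqref{eq cost},
\[
p\bigl(n_0+j(k-1)\bigr)=(k-1)m+p^2-\gamma(\mH)>pn-p.
\]
Thus $\lceil(n-n_0)/(k-1)\rceil\leq j$, and Lemma~\ref{lem extend} applies.
\end{proof}

\subsection{Small hypergraphs for Berge-\texorpdfstring{$K_4$}{K4}}\label{sub K4}

In this subsection $p=2$ and $X=\{c_1,c_2\}$. By Lemma~\ref{lem seeds}, we need one cheap rooted hypergraph of even size and one of odd size.

\begin{construction}\label{con K4}
Let $v$ be a vertex and let $U$ be a set of $j$ further vertices. Begin with the sets
\[
e=(X\cup U)+v,\qquad e'=X\cup U,\qquad f=U+c_2,\qquad g_i=\{c_i,v\},\qquad h_i=\{c_i\}\quad(i=1,2).
\]
Enlarge them by adding new \textbf{light} vertices. Each light vertex is put into exactly two of the sets, and these two sets form its \textbf{type}. The number of vertices of each type is as follows.
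\[
\begin{array}{c|cccccccc}
&ef&eh_2&e'g_1&e'g_2&fg_1&fh_1&g_2h_1&g_1h_2\\ \hline
\mS_6&k-4&0&k-3&0&1&1&k-2&0\\
\mS_7&0&2s+1&s&s+2&s&s+3&s+j&j+2
\end{array}
\]
For $\mS_6$ we assume $k\geq4$, take $j=1$, and discard $h_2$. For $\mS_7$ we assume $k\geq5$ and write $k=2s+4+j$ with $j\in\{1,2\}$.
\end{construction}

Adding the entries shows that all the sets have size $k$. So $\mS_6$ and $\mS_7$ are $k$-uniform, with six and seven edges respectively.

\begin{lemma}\label{lem K4}
The hypergraphs $\mS_6$ and $\mS_7$ are Berge-$K_4$-saturated and rooted at $X$. Each has cost $3+j$.
\end{lemma}

\begin{proof}
Only the vertices of $(X\cup U)+v$ have degree at least $3$. Two vertices of $U$ have degree $3$ and share three edges, so the core of a Berge-$K_4$ would be $X+u+v$ for some $u\in U$. Only five edges contain two vertices of this set, so there is no Berge-$K_4$. The cost is $3+j$ by~\eqref{eq cost}.

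Below, $u$ is an arbitrary vertex of $U$. The two edges at a light vertex form a star, $\{e',f\}$ is a star at $u$, and any two of $e,g_1,g_2$ form a star at $v$. None of these stars contains both $e$ and $e'$, so (R1) holds. Furthermore, two vertices with disjoint stars form a good pair whenever $e$ or $e'$ is left unused. The next table lists further good pairs $xy$, each with a core $\{x,y,a,b\}$ and the edges representing its five other pairs.
\[
\begin{array}{c|ll|c|ccccc}
&x&y&a,b&xa&xb&ya&yb&ab\\ \hline
1&\text{type }ef\text{ or }eh_2&\text{type }e'g_1&v,c_2&e&f\text{ or }h_2&g_1&e'&g_2\\
2&\text{type }eh_2&\text{type }e'g_2&u,c_2&e&h_2&e'&g_2&f\\
3&u&\text{type }e'g_1&v,c_2&e&f&g_1&e'&g_2\\
4&c_1&c_2&u,v&e'&g_1&f&g_2&e\\
5&u&c_1&v,c_2&e&f&g_1&e'&g_2\\
6&\text{type }g_2h_1&c_2&v,c_1&g_2&h_1&e&e'&g_1\\
7&\text{type }g_1h_2&c_1&v,c_2&g_1&h_2&e&e'&g_2
\end{array}
\]
Row 4 gives (R2). For (R3), let $T$ be disjoint from $X$, with $|T|\geq k-1$ and no good pair.

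The stars show that $v$ forms a good pair with $u$ and with every light vertex outside $e'$. Since $e'$ has at most $k-3$ light vertices, $v\notin T$. The stars and rows 1 and 2 show that any two nonadjacent light vertices form a good pair. The eight types, viewed as edges of a graph, contain no triangle. Hence all light vertices of $T$ lie in one edge of the hypergraph.

If $T$ meets $U$, then by the stars and row 3 its light vertices have types among $ef$, $fg_1$, $fh_1$, $eh_2$ and $e'g_2$. These types must pairwise intersect, so $T$ lies in $e$, $e'$ or $f$. Thus $T$ always lies in a single edge. As $|T|\geq k-1$ and $v\notin T$, the set $T$ is $f\setminus X$, $h_1\setminus X$ or $h_2\setminus X$. In each case one of $T+c_1$ and $T+c_2$ is an edge, and the other contains a good pair by row 5, 6 or 7, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm K4}]
The lower bounds are in Theorem~\ref{thm lower}, and the case $k=3$ is Theorem~\ref{thm CHX}. For $k\geq5$, apply Lemma~\ref{lem seeds} with $\gamma=4$ to $\mS_6$ and $\mS_7$.

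For $k=4$, take two blocks on $X$, choose a vertex $u$ in the first and a vertex $v$ in the second, and add the edge $X+u+v$. This hypergraph has eight vertices and five edges, so it is Berge-$K_4$-free and has cost $3$. The added edge can represent $c_1c_2$, which gives (R1) and makes all pairs between the two $3$-sets good. Hence (R3) holds. The added edge can instead represent $uv$, which gives (R2). Apply Lemma~\ref{lem seeds} with $\gamma=3$ to this hypergraph and $\mS_6$.
\end{proof}

\subsection{Saturated construction for large \texorpdfstring{$k$}{k}}\label{sub large k}

Here $p\geq3$, $k\geq14\ell$ and $X=\{c_r\mid r\in\Z_p\}$. Put
\[
\mu=\binom\ell2-1=\binom p2+2p,\qquad q=\left\lfloor\frac{p-3}2\right\rfloor,\qquad s=\mu-qp.
\]
Then $s=3p$ or $s=7p/2$.

\begin{construction}\label{con large k}
Fix $0\leq i<p$. Take vertices $u,v$, a set $D=\{d_1,\dots,d_s\}$, and sets $B_1,\dots,B_q$ of size $k-3$, all disjoint from $X$ and from one another. The hypergraph $\mL_i$ has three kinds of edges.
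\begin{enumerate}
\item The \textbf{thin} edges are $B_j\cup\{c_r,c_{r+j},u\}$ for $j\in[q]$ and $r\in\Z_p$.
\item There are $s$ \textbf{full} edges. The $a$th begins as $X\cup\{u,v\}\cup(D-d_a)$, except that the first also omits $d_2,\dots,d_{b+1}$.
\item There are $i$ \textbf{single} edges, which begin as $\{c_1\},\dots,\{c_i\}$.
\end{enumerate}
Choose $0\leq b<p$ so that the total number of vertices still to be added to the full and single edges, counted edge by edge, is a multiple of $p$, say $pw$. Fill these edges with consecutive segments of the sequence $1,2,\dots,pw$, read as new vertices in $\Z_w$. The segment given to an edge is its \textbf{arc}.
\end{construction}

Arcs of single edges have $k-1$ vertices, and the other arcs are shorter. Also
\[
w\geq3(k-p-s-1)\geq2k-1.
\]
So each vertex of $\Z_w$ lies in exactly $p$ edges. The full edges are distinct because they meet $D$ differently, and thus $\mL_i$ has $\mu+i$ edges.

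\begin{lemma}\label{lem large k}
The hypergraph $\mL_i$ is saturated and rooted at $X$, and its cost is less than $14p^2$.
\end{lemma}

\begin{proof}
Call the vertices of $D+u+v$ \emph{heavy}, and the other vertices outside $X$ \emph{light}. A light vertex has degree $p$, and its edges form a star. Only the $\mu<\binom\ell2$ thin and full edges contain two vertices that are not light, so there is no Berge-$K_\ell$. By~\eqref{eq cost},
\[
\gamma(\mL_i)\leq(qp+s-p)+(s-p)+s(s-1-p)+qp+s(p-1)=2qp+s^2-2p<14p^2.
\]

The thin edges meet $X$ in distinct pairs, and the full edges contain $X$. Hence any $\binom p2$ of these $\mu$ edges represent the pairs in $X$, and such a representation survives the removal of any $2p$ edges. A heavy vertex lies in at least $s-2\geq2p$ full edges, so it has a star disjoint from any given star. This proves (R1). It also shows that a pair outside $X$ is good unless it consists of two adjacent light vertices.

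For (R2), let $\pi$ be a pair in $X$ and consider the core $X+u+v$. If a thin edge contains $\pi$, use it for a pair $uc$ with $c\in\pi$. Use every other thin edge for its own pair in $X$. The full edges contain the whole core, and there are exactly enough of them for the remaining pairs other than $\pi$.

For (R3), let $T$ be disjoint from $X$, with $|T|\geq k-1$ and no good pair. The sets $B_j$ are too small to contain $T$. So $T\subseteq\Z_w$, and its vertices have pairwise circular distance at most $h:=k-2$. We use Katona's circle argument~\cite{K}, noting that $w\geq2h+3$. Rotate so that $0\in T$. Then $T\subseteq[-h,h]$, and for each $x\in[h]$ at most one of $x$ and $x-h-1$ lies in $T$. Hence $|T|=k-1$, and exactly one of the two lies in $T$. If $x\in T$ and $2\leq x\leq h$, then $x-h-2\notin T$, and so $x-1\in T$. It follows that $T$ is an interval. Its endpoints lie in a common arc, so $T$ is the arc of a single edge.

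Let $c\in X$ and suppose that $T+c$ is not an edge. At most one single edge contains $c$, so some $y\in T$ lies in no single edge containing $c$. The star at $y$ then uses a full edge for $yc$. Use this edge for $yu$ instead, and take a disjoint star at $u$. This shows that $X+u+y$ is a core for $yc$, so (R3) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm large k}]
The lower bound follows from~\eqref{eq lower}. For the upper bound, apply Lemma~\ref{lem seeds} with $\gamma=14p^2$ to $\mL_0,\dots,\mL_{p-1}$. The two bounds agree unless one of $pn-p^2,\dots,pn+13p^2-1$ is divisible by $k-1$. Let $g=\gcd(p,k-1)$. As $n$ runs through the residues modulo $k-1$, the residue of $pn$ takes each multiple of $g$ exactly $g$ times. So at most $14p^2$ residues of $n$ are exceptional.
\end{proof}

\subsection{Saturated construction for large \texorpdfstring{$\ell$}{l}}\label{sub large l}

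We now show that the constant $\frac{k+3}{k+1}$ in Lemma~\ref{lem cost} is asymptotically sharp. The proof of that lemma suggests using long chains of edges inside $X$, each with one spare edge. The difficulty is to satisfy (R2) and (R3) while keeping almost all degrees outside $X$ close to $p$. We do this on a fixed graph $G$, and then tile $X$ with copies of $G$ using Wilson's theorem.

\begin{theorem}[\cite{W}]\label{thm wilson}
Let $G$ be a graph with at least one edge. For every sufficiently large $h\equiv1\pmod{2|E(G)|}$, the edges of $K_h$ can be partitioned into copies of $G$.
\end{theorem}

Call a hypergraph \textbf{critical} for a graph $F$ if it has $|E(F)|-1$ edges, each of them a clique of $F$, and it represents $E(F)-\pi$ for every $\pi\in E(F)$. Such hypergraphs play a role similar to that of the small constructions in~\cite{EKNS}.

\begin{lemma}\label{lem critical}
Let $Z\subseteq V$ with $|Z|\geq k+2$. The graph formed by all pairs in $V$ that meet $Z$ has a critical hypergraph.
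\end{lemma}

\begin{proof}
First let $V=Z$ have size $k+2$. The containment graph between the pairs and the $k$-subsets of $Z$ is regular and connected, with sides of equal size. So every nonempty proper subset of one side has more neighbors than elements. By Hall's theorem, deleting one vertex from each side leaves a perfect matching. Thus all but one of the $k$-subsets form a critical hypergraph.

Now suppose that $\mN$ is critical for $F$, and join a new vertex $x$ to a clique $C$ of $F$ with $|C|\geq k$. Order $C$ cyclically, and add the edge $I+x$ for each of the $|C|$ intervals $I$ of length $k-1$. The new edges represent the new pairs, each interval being assigned to its first vertex. To omit an old pair, use $\mN$ for the other old pairs. To omit a new pair, use its edge for an old pair $\pi\subseteq I$, and use $\mN$ for $E(F)-\pi$. So the enlarged hypergraph is critical. Adding first the remaining vertices of $Z$ and then those of $V\setminus Z$ proves the lemma.
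\end{proof}

Fix $k$ and a multiple $t\geq3$ of $k-1$, and put $r=(k-2)t+2$. For $i\in[t]$ let
\[
I_i=\{(k-2)(i-1)+1,\dots,(k-2)i+2\}\subseteq[r],
\]
and let $\pi_i$ consist of the two largest elements of $I_i$. Thus $|I_i|=k$, and $\pi_i=I_i\cap I_{i+1}$ for $i<t$. A \textbf{leaf} is a pair, other than $\pi_1,\dots,\pi_t$, that is contained in some $I_i$. Every $I_i$ contains a leaf, and the number of leaves is $\Lambda=t\left(\binom k2-2\right)+1$.

\begin{construction}\label{con G}
Let $\Omega=\Z_t^r$. Its elements are \textbf{points}, and the \textbf{color} of a point is the sum of its coordinates. A \textbf{line} is a set of $t$ points that differ only in one coordinate, called its direction. For $J\subseteq[r]$, let $z[J]$ be the set of lines through $z$ with directions in $J$.

Order the points of each color $a$, starting with $(a,0,\dots,0)$, and write $z^+$ for the successor of $z$ when there is one. Give each point $z$ a \textbf{marker} $x_z$. The $t$ starting points share one marker, and all other markers are distinct. The set $M$ of markers therefore has size $|\Omega|-t+1$.

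Let $Z_z$ be a $(k+2)$-set consisting of the two lines $z[\pi_t]$, the marker $x_z$, the marker $x_{z^+}$ if it exists, and further vertices used for $z$ only. Regarding lines as vertices, let $G_z$ be the union of the complete graphs on $z[I_1],\dots,z[I_t]$ and $Z_z$. Put $G=\bigcup_{z\in\Omega}G_z$.
\end{construction}

The graphs $G_z$ are edge-disjoint. Indeed, a pair of lines in $G_z$ determines $z$, and so does a pair of markers or a pair containing a vertex used for $z$ only. If $Z_z$ and $Z_{z'}$ share a marker and $z\neq z'$, then $z$ and $z'$ have the same color or are both starting points. In neither case do they share a line with direction in $\pi_t$. Note that
\begin{equation}\label{eq Gz}
|E(G_z)|=\Lambda+t-1+\binom{k+2}2\geq t\,\frac{(k+1)(k-2)}2.
\end{equation}

Let $\lambda=\{i,j\}$ be a leaf with $i<j$, and let $\mathbf e_i,\mathbf e_j$ be the corresponding unit vectors. A \textbf{$\lambda$-staircase} is a sequence of $t$ points that starts at a point of color $0$ and proceeds by adding $\mathbf e_i$ and $\mathbf e_j$ alternately, beginning with $\mathbf e_i$. Staircases have the following properties.
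\begin{itemize}
\item Each staircase has exactly one point of each color. For fixed $\lambda$, the $\lambda$-staircases partition $\Omega$.
\item As $z$ runs through a $\lambda$-staircase, the pairs $z[\lambda]$ form a path with $t$ edges in $G$.
\item Two different staircases share at most two points. This is clear if they have the same leaf. Otherwise they lie in planes that meet in at most a line, and a line contains at most two points of a staircase.
\end{itemize}
Since $k-1$ divides $t$, we can partition the $\lambda$-staircases into \textbf{bundles}, each consisting of the translates of one staircase by $g(\mathbf e_i-\mathbf e_j)$ for $0\leq g\leq k-2$. The $k-1$ paths of a bundle together have at most $t+1+2(k-2)$ vertices.

\begin{construction}\label{con gadget}
Suppose that $V(G)\subseteq X$ and that $v\notin X$. The \textbf{gadget} on $G$ has the following new vertices and edges.
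\begin{enumerate}
\item Take a vertex $u$ and a $(k-2)$-set $B_u$. Add $B_u+u+c$ for $c\in X\setminus M$, and $B_u+v+c$ for $c\in M$.
\item For each point $z$, add the edges $z[I_1],\dots,z[I_t]$ and a critical hypergraph $\mN_z$ for the complete graph on $Z_z$. Also add an edge $e_z$ consisting of $u$ and $k-1$ vertices of $Z_z$, including the markers in $Z_z$.
\item For each bundle, let $S$ be the union of the vertex sets of its paths. Take an \textbf{array} of new vertices with $k-2$ rows and $k-1$ columns, one column for each staircase in the bundle.
\begin{enumerate}
\item For each row $T$ and each $c\in X\setminus S$, add $T+c$.
\item For the column $B$ of a $\lambda$-staircase and each point $z$ of this staircase, add the edge $e_{z,\lambda}=B\cup z[\lambda]$.
\item For each column $B$, add $B+u+c$ for every $c\in S$ that is not an interior vertex of the path of $B$.
\end{enumerate}
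\end{enumerate}
\end{construction}

Every array vertex has degree $(p-|S|)+t+(|S|-t+1)=p+1$. Call $e_z$ and the $\Lambda$ edges $e_{z,\lambda}$ the \textbf{outer edges} of $z$. Let $\mE_z$ consist of these edges, the edges $z[I_i]$, and the edges of $\mN_z$. By~\eqref{eq Gz}, $|\mE_z|=|E(G_z)|+1$.

\begin{lemma}\label{lem local}
The gadget has the following properties.
\begin{enumerate}
\item[(a)] After any one outer edge is deleted, $\mE_z$ still represents $E(G_z)$.
\item[(b)] For each $\pi\in E(G_z)$ there is a leaf $\lambda$ such that $\mE_z\setminus\{e_z,e_{z,\lambda}\}$ represents $E(G_z)-\pi$.
\item[(c)] If $W\subseteq\Omega$ consists of at most $t-1$ points with distinct colors, then $u$ has a star that contains no $e_z$ with $z\in W$ and no edge through an array vertex.
\item[(d)] Let $y$ be an array vertex, let $e_{z,\lambda}$ contain $y$, and let $c\in S+u$, where $S$ is the set belonging to the array of $y$. The other $p$ edges at $y$ represent the pairs $yc'$ with $c'\in(X+u)-c$. In particular, they form a star.
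\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda\subseteq I_i$ be a leaf, and delete $e_z$ and $e_{z,\lambda}$. Use $e_{z,\lambda'}$ for $z[\lambda']$ when $\lambda'\neq\lambda$, and use $z[I_j]$ for $z[\pi_j]$ when $j<i$. Consecutive terms of the sequence
\[
z[\lambda],\ z[\pi_i],\ z[\pi_{i+1}],\ \dots,\ z[\pi_t]
\]
lie in the edges $z[I_i],\dots,z[I_t]$, respectively. So these edges represent all terms except any prescribed one. Likewise $\mN_z$ represents all pairs in $Z_z$ except any prescribed one, and $z[\pi_t]$ is a pair in $Z_z$. We can therefore represent $E(G_z)-\pi$ whenever $\pi$ is a term of the sequence or a pair in $Z_z$. This proves (b), where we take $\lambda\subseteq I_1$ if $\pi$ does not come from a leaf. Restoring $e_{z,\lambda}$ and using it for $z[\lambda]$, or restoring $e_z$ and using it for a pair in $Z_z$, proves (a).

For (c), enlarge $W$ so that it misses exactly one color. In this color use each $e_z$ for $ux_z$. In a color with a point $w\in W$, use $e_z$ for $ux_{z^+}$ if $z$ precedes $w$, and for $ux_z$ if $z$ follows $w$. This accounts for every marker once. Use the edges $B_u+u+c$ for the rest of $X$.

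For (d), remove the column of $y$ from each edge of type 3(b) or 3(c) at $y$. What remains is a connected graph on $S+u$ with exactly one cycle, formed by the path of the column together with $u$. Deleting $z[\lambda]$ leaves a spanning tree. Root this tree at $c$ and assign each of its edges to the endpoint farther from $c$. The row edges account for $X\setminus S$.
\end{proof}

\begin{construction}\label{con final}
Let $p$ be large in terms of $k$ and $t$. Partition $X=X_0\cup X_1$ so that $|X_0|\equiv1\pmod{2|E(G)|}$ and $k\leq|X_1|<k+2|E(G)|$. The hypergraph $\mH$ is the union of the following \textbf{parts}.
\begin{enumerate}
\item A new $(k-1)$-set $A$ with the edges $A+c$ for $c\in X$. Fix a vertex $v\in A$.
\item Two new vertices $u_0,v_0$ and a critical hypergraph $\mR$ for the graph of all pairs in $X+u_0+v_0$ that meet $X_1+u_0+v_0$. It exists by Lemma~\ref{lem critical}.
\item One gadget for each copy of $G$ in a decomposition of the complete graph on $X_0$, given by Theorem~\ref{thm wilson}. All gadgets use $v$, and their new vertices are distinct.
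\end{enumerate}
\end{construction}

\begin{lemma}\label{lem final}
The hypergraph $\mH$ is saturated and rooted at $X$, and
\[
\gamma(\mH)\leq\left(\frac{k+3}{k+1}+O_k(1/t)\right)\binom p2+O_{k,t}(p).
\]
\end{lemma}

\begin{proof}
Each edge, and each vertex outside $X$, belongs to the part that introduced it. Assign the pairs in $X$ that meet $X_1$ to $\mR$, and the pairs of each copy of $G$ to its gadget. A pair in $X$ lies only in edges of its own part. In a gadget, a pair of $G_z$ lies only in edges of $\mE_z$.

\textbf{No Berge-$K_\ell$.} Outside $X$, only $u_0$, $v_0$, $v$, the vertices $u$ of the gadgets, and the array vertices can have degree greater than $p$. The vertex $v$ is adjacent to none of the others. Two adjacent array vertices share a row or a column, and hence share at least two edges. As they have degree $p+1$, they cannot both be core vertices. A Berge-$K_\ell$ has at least two core vertices outside $X$, and these are pairwise adjacent. Its core is therefore $X+u_0+v_0$, or $X+u+y$ with $y$ an array vertex in the gadget of $u$.

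The first core is impossible because $\mR$ has one edge too few. For the second, consider the pairs of $G$ and the pairs $ux$ with $x\in M$. There are $|E(G)|+|\Omega|-t+1$ of them, and they lie only in the $|E(G)|+|\Omega|$ edges of $\bigcup_z\mE_z$. But $t$ of these edges contain $y$ and must be used for pairs containing $y$. Again one edge too few remains.

\textbf{Condition (R1).} Every vertex outside $X$ has a star in its own part such that the remaining edges of the part represent the pairs assigned to it. This is clear for the vertices of $A$ and $B_u$. For $u_0$ and $v_0$, use $\mR$ and omit the pair $u_0v_0$. For $u$ and the array vertices, use (a), (c) and (d) of Lemma~\ref{lem local}. This proves (R1), and also shows that vertices from different parts form a good pair.

\textbf{Condition (R2).} By criticality of $\mR$, the pair $u_0v_0$ is good, and so is every pair in $X$ that meets $X_1$.

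Now let $y$ be an array vertex whose column has the $\lambda$-staircase $W$, and let $z\in W$. By Lemma~\ref{lem local}(c), choose a star at $u$ that avoids all edges at $y$ and all $e_{z'}$ with $z'\in W-z$. Set aside this star and the edges at $y$ other than $e_{z,\lambda}$. Each point has lost at most one outer edge, so the remaining edges represent $E(G)$. By Lemma~\ref{lem local}(d), using the core $X+u+y$,
\begin{equation}\label{eq yc}
yc\text{ is good for every }c\in S+u,
\end{equation}
where $S$ belongs to the array of $y$.

Take $c\in z[\lambda]$ and use $e_{z,\lambda}$ for $yc$. Now all pairs at $y$ and at $u$ are represented. The point $z$ has lost at most $e_z$ and $e_{z,\lambda}$, and every other point has lost at most one outer edge. Given $\pi\in E(G_z)$, choose $\lambda$ by Lemma~\ref{lem local}(b), and choose $y$ in the column contained in $e_{z,\lambda}$. Then $X+u+y$ is a core for $\pi$. This completes (R2).

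\textbf{Condition (R3).} We first find the good pairs within a gadget. An array vertex forms a good pair with $u$ by~\eqref{eq yc}. It also forms a good pair with each vertex of $B_u$, since the stars chosen for (R1) are disjoint and the star at a vertex of $B_u$ avoids $\bigcup_z\mE_z$.

Let $y,y'$ be array vertices that share neither a row nor a column. They have no common edge, and their staircases share at most two points. By Lemma~\ref{lem local}(d), we can choose their stars so that at each shared point one of the two outer edges is left unused. Then each point loses at most one outer edge, so $yy'$ is good.

Consequently, a set outside $X$ with no good pair and at least two vertices lies in $A$, in a set $B_u+u$, in a row, or in a column. If it has at least $k-1$ vertices, then it equals $A$, a set $B_u+u$, or a row. We check these in turn.
\begin{itemize}
\item Every set $A+c$ is an edge.
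\item For a row $T$, the set $T+c$ is an edge if $c\notin S$, and contains a good pair by~\eqref{eq yc} if $c\in S$.
\item The set $B_u+u+c$ is an edge if $c\notin M$. If $c\in M$ and $y\in B_u$, use $B_u+v+c$ for $yv$, the other edges at $y$ for its pairs with $X-c$, and the edges $A+c'$ as a star at $v$. Then $X+v+y$ is a core for $yc$.
\end{itemize}
This proves (R3), so $\mH$ is saturated and rooted by Observation~\ref{obs criterion}.

\textbf{The cost.} We evaluate~\eqref{eq cost} on one gadget. The edges of $\mE_z$ contribute
\[
t(k-1)+\Lambda+O_k(1)=t\,\frac{(k+3)(k-2)}2+O_k(1)
\]
to the sum over edges, and edges with one vertex in $X$ contribute nothing. There are $\Lambda|\Omega|/t=O_k(|\Omega|)$ columns. Each has $k-2$ vertices of degree $p+1$ and lies in at most $2k-2$ edges of type 3(c). Apart from these edges, $u$ has degree $p-|M|+|\Omega|$, and the gadget raises the degree of $v$ by $|M|$. So the gadget contributes $O_k(|\Omega|)$ to the sum over vertices.

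By~\eqref{eq Gz}, its total contribution is at most $\left(\frac{k+3}{k+1}+O_k(1/t)\right)|E(G)|$. There are at most $\binom p2/|E(G)|$ gadgets, and $\mR$ has $O_{k,t}(p)$ edges. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
By Lemma~\ref{lem periodic}, $\rho_{k,\ell}(n):=\frac p{k-1}n-\sat(n)$ has period $k-1$ for $n\geq N$. Inequality~\eqref{eq rho} is a rearrangement of~\eqref{eq lower}.

Fix $k$ and $t$, let $\ell$ be large, and let $\mH$ be given by Construction~\ref{con final}. For all large $n$, Lemma~\ref{lem extend} gives $\sat(n)\leq\frac{p(n-p)+\gamma(\mH)}{k-1}+p$. By Lemma~\ref{lem final},
\[
\rho_{k,\ell}(n)\geq\frac{p^2-\gamma(\mH)}{k-1}-p\geq\left(\frac1{2(k+1)}-O_k(1/t)\right)p^2-O_{k,t}(p).
\]
By periodicity this holds for every $n\geq N$. Since $t$ can be arbitrarily large, this bound and~\eqref{eq rho} give the asymptotic formula.
\end{proof}

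\section{Concluding remarks}\label{sec conclusion}

For each pair $(k,\ell)$, Theorem~\ref{thm main} reduces the determination of $\sat_k(n,\BK_\ell)$ for all large $n$ to $k-1$ explicit values of $n$. We have not found a closed formula for $\rho_{k,\ell}$ that covers all pairs, and we have not tried to optimize the threshold $(k\ell)^{13}$. For $\ell=3$ and $\ell=4$, a single ceiling describes all residue classes of $n$. It would be interesting to know whether this persists.

\begin{problem}
Determine $\sat_k(n,\BK_5)$ for large $n$. More generally, is there for each $k\geq3$ and $\ell\geq5$ an integer $c=c(k,\ell)$ such that
\[
\sat_k(n,\BK_\ell)=\left\lceil\frac{(\ell-2)n-c}{k-1}\right\rceil
\]
for all large $n$?
\end{problem}

\end{document}
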